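\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sa}[1]{\overset{#1}{\longleftrightarrow}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\edges}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A short construction of the incipient infinite cluster\\ in high dimensional critical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chatterjee, Chinmay, Hanson and Sosoe proved that high-dimensional critical percolation, conditioned to connect the origin to an arbitrary distant set while avoiding another, converges to the incipient infinite cluster. They obtained the same limit from the supercritical side. We give a short proof of both theorems, under the same hypothesis and from the same published connectivity estimates.

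One second moment inequality shows that any two subsequential limits overlap by a fixed amount. A contraction argument then shows that they are equal. The argument needs no regular vertices, good spanning clusters or matrix products, and it allows arbitrary edge probabilities far from the origin.
\end{abstract}

\section{Introduction}

In Bernoulli percolation, each edge of a lattice is open with probability $p$, independently of the others. We write $\prob_p$ for this measure and $p_c$ for the value of $p$ above which there is an infinite open cluster, and we set $\prob=\prob_{p_c}$. In the plane and in high dimensions, all clusters are finite at $p_c$, although their mean size is infinite. The \emph{incipient infinite cluster} (IIC) describes a very large critical cluster as seen from one of its vertices.

H.~Kesten \cite{K} gave the first construction. With $B(n)=\Z^d\cap[-n,n]^d$, he proved for $d=2$ that the limits
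\begin{equation}\label{eq:kesten}
\lim_{n\to\infty}\prob\big(E\mid 0\lra B(n)^c\big)
\qquad\text{and}\qquad
\lim_{p\searrow p_c}\prob_p(E\mid 0\lra\infty)
\end{equation}
exist and agree for every \emph{cylinder event} $E$, that is, every event depending on finitely many edges. Here $\lra$ denotes connection by an open path, and $\sa{A}$ will denote connection by an open path with all its vertices in $A$.

\subsection{Main results}

We work on $\Z^d$ with either the nearest-neighbor edges or the spread-out edges $\{x,y\}$, $0<\|x-y\|_\infty\le\Lambda$. In the first case we put $\Lambda=1$. Let $\langle x\rangle=\max\{1,\|x\|_\infty\}$. Our hypothesis throughout is that $d>6$ and that, for some $c,C>0$,
\begin{equation}\label{2pt}
c\langle x\rangle^{2-d}\le\tau(x):=\prob(0\lra x)\le C\langle x\rangle^{2-d}\qquad\text{for all }x\in\Z^d.
\end{equation}
This is known for the nearest-neighbor model with $d\ge11$ \cite{H,FH} and for sufficiently spread-out models with $d>6$ \cite{HHS}.

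The two theorems we reprove are due to S.~Chatterjee, P.~Chinmay, J.~Hanson and P.~Sosoe \cite{CCHS}.

\begin{theorem}\label{thm:main}
Let $d>6$ and assume \eqref{2pt}. There is a probability measure $\nu$ with the following property. If $V_n,D_n\subseteq\Z^d\setminus B(n)$, and for each $n$ some lattice path joins $0$ to $V_n$ in $\Z^d\setminus D_n$, then
\[
\prob\big(\,\cdot\mid 0\sa{\Z^d\setminus D_n}V_n\big)\longrightarrow\nu\qquad\text{weakly as }n\to\infty.
\]
\end{theorem}

\begin{theorem}\label{thm:main2}
Under the same hypothesis, $\prob_p(\,\cdot\mid0\lra\infty)\to\nu$ weakly as $p\searrow p_c$.
\end{theorem}

We deduce both from one statement. Let $\prob_n$ be a product measure under which the edge $e$ is open with probability $p_n(e)\in[0,1]$, and let $V_n\subseteq\Z^d$. Call the sequence $(\prob_n,V_n)$ \emph{admissible} if
\begin{itemize}
\item $p_n(e)\to p_c$ for each fixed edge $e$;
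\item each vertex belongs to only finitely many $V_n$;
\item $\prob_n(0\lra V_n)>0$ for each $n$.
\end{itemize}

\begin{theorem}\label{thm:general}
Let $d>6$ and assume \eqref{2pt}. There is a probability measure $\nu$ such that $\prob_n(\,\cdot\mid0\lra V_n)\to\nu$ weakly for every admissible sequence.
\end{theorem}

The extra generality shortens the proof. Freezing the configuration outside a large box amounts to taking $p_n(e)\in\{0,1\}$ there, so it keeps us within the class of conditionings under study.

\subsection{Previous results and motivation}

R.~van der Hofstad and A.~A.~J\'arai \cite{HJ} constructed the high-dimensional IIC by the lace expansion, conditioning on a connection to one distant vertex. M.~Heydenreich, van der Hofstad and T.~Hulshof \cite{HHH} extended that method and obtained the first limit in \eqref{eq:kesten} along a subsequence. Arbitrary targets and obstacles were first treated in \cite{CCHS}, in preparation for work on scaling limits \cite{CCHS2,CCHS3}. Independently, A.~Blanc-Renaudie and T.~Hutchcroft \cite{BH} obtained related mixing estimates and multi-arm IIC measures from lace expansion inputs. We know of no earlier proof of Theorems~\ref{thm:main} and~\ref{thm:main2} other than the one in \cite{CCHS}.

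That proof follows Kesten's scheme. In each of a rapidly growing sequence of annuli it selects a spanning cluster whose boundaries have typical size and contain many regular vertices, in the sense of G.~Kozma and A.~Nachmias \cite{KN}. It shows that the conditioned arm runs through such clusters, and proves two-sided gluing estimates for every pair of them. It then applies Hopf's inequality to the resulting matrix product.

We replace these steps by one averaged inequality, Lemma~\ref{lem:glue}. Besides \eqref{2pt}, we quote three published bounds on unconditioned critical percolation, listed in \eqref{KN}--\eqref{eq:half}. Their original proofs do use regularity, but all three are also quoted without proof in \cite{CCHS}. No result of \cite{CCHS} is used here.

Several ingredients are classical. Conditioning on one cluster and bounding its effect on another by a triangle diagram goes back to M.~Aizenman and C.~M.~Newman \cite{AN} and to D.~J.~Barsky and Aizenman \cite{BA}. So does the device of separating two points to make the diagram small. Second moment arguments with pivotal edges appear in \cite{KN,CHS}, and lower bounds of a related kind are proved in \cite{ASS,PS1,PS2}. Lemma~\ref{lem:mean} is an averaged Simon--Lieb inequality. Decoupling along a unique crossing cluster, as in Section~\ref{sec:decomp}, is the idea by which D.~Basu and A.~Sapozhnikov \cite{BS} adapted Kesten's argument to nonplanar graphs. The final contraction is Doeblin's argument for Markov chains.

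\subsection{Outline of the proof}

By compactness, it suffices to show that all subsequential limits $\mu$ of the conditioned measures coincide. Along with $\mu$ we keep track of
\[
h(x)=\lim_{n\to\infty}\frac{\prob_n(x\lra V_n)}{\prob_n(0\lra V_n)}.
\]
Let $N$ be the number of vertices that a chosen open path from $0$ to $V_n$ has in a large box. The BK inequality bounds the second moment of $N$ from above. Counting pivotal segments bounds its first moment on a cylinder event $F$ from below. The Cauchy--Schwarz inequality then gives a lower bound on $\mu(F)$ in terms of $h$ and unconditioned probabilities.

In Section~\ref{sec:glue} we prove this bound and apply it twice. With $F$ the sure event, it shows that $h$ lies between two positive constants. With general $F$, it then shows that any two limits are at total variation distance at most $1-\delta$, for a fixed $\delta>0$.

In Section~\ref{sec:decomp} we write $\mu(E)$, up to a small error, as the $\mu$-average of a function that does not depend on $\mu$. The values of this function nearly lie in the interval spanned by the possible values of $\mu(E)$. In Section~\ref{sec:doeblin} we conclude that the length of this interval is at most $1-\delta$ times itself, and hence is zero.

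\section{Preliminaries and definitions}

Section~\ref{sec:defs} lists the results we quote. Section~\ref{sec:prep} introduces the subsequential limits and gives a first estimate on them.

\subsection{Notation and useful results}\label{sec:defs}

We write $|x|=\|x\|_\infty$ and $B(x;s)=x+B(s)$. All radii are integers. For $s\ge\Lambda$, let
\[
\partial B(x;s)=B(x;s)\setminus B(x;s-\Lambda).
\]
This shell contains every vertex of the box that has a neighbor outside it. The set of edges with both endpoints in $A$ is $\edges(A)$, and $\Omega$ is the space of edge configurations. Paths are finite and self-avoiding, and may have length zero.

We use the Harris--FKG and BK inequalities \cite[Chapter 2]{G}, which hold for every product measure. For connection events $F_1,F_2$ they give
\[
\prob_n(F_1\circ F_2)\le\prob_n(F_1)\prob_n(F_2)\le\prob_n(F_1\cap F_2),
\]
where $\circ$ means that the connections are realized by edge-disjoint paths. The same holds for three events.

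When $d>6$ and \eqref{2pt} holds, the following bounds are known:
\begin{align}
\prob\big(0\lra B(s)^c\big)&\le Cs^{-2}&&\text{for }s\ge1,\label{KN}\\
\prob\big(0\sa{B(2s)}x\big)&\ge cs^{2-d}&&\text{for }s\ge1,\ x\in B(s),\label{eq:box}\\
\prob\big(0\sa{B(s)}x\big)&\le Cs^{1-d}&&\text{for }s\ge\Lambda,\ x\in\partial B(0;s).\label{eq:half}
\end{align}
The first is the one-arm bound of \cite{KN}. The other two are due to Chatterjee and Hanson \cite[Theorems 2 and 1(b) of the arXiv version]{CH}. (They also assume the mean-field tail for the cluster size, which follows from \eqref{2pt} by \cite{BA}.) Their half-space estimate gives \eqref{eq:half} for $|x|=s$. Any other vertex of the shell has a neighbor of norm $s$, so FKG extends the bound to it at the cost of a factor $1/p_c$.

Finally, \eqref{2pt} implies
\begin{equation}\label{eq:sums}
\sum_{x\in B(s)}\tau(x)\le Cs^2\quad(s\ge1),\qquad(\tau*\tau*\tau)(x)\le C\langle x\rangle^{6-d}.
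\end{equation}
The second bound follows from two uses of the elementary estimate $\sum_z\langle z\rangle^{\alpha-d}\langle x-z\rangle^{\beta-d}\le C\langle x\rangle^{\alpha+\beta-d}$, valid for $\alpha,\beta>0$ with $\alpha+\beta<d$ \cite[Proposition 1.7]{HHS}.

\medskip\noindent
{\bf A note about constants.} The positive constants $c,C$ may change from line to line and depend only on the lattice. A constant $C_K$ may also depend on $K$. The symbol $o(1)$ refers to $n\to\infty$ with everything else fixed.

\subsection{Initial preparation}\label{sec:prep}

Let $(\prob_n,V_n)$ be admissible. Then $\prob_n(F)\to\prob(F)$ for every cylinder event $F$. Moreover,
\begin{equation}\label{eq:taun}
\prob_n(x\lra y)\longrightarrow\tau(y-x)\qquad\text{for all }x,y.
\end{equation}
Indeed, $\{x\lra y\}$ differs from the cylinder event $\{x\sa{B(x;s)}y\}$ only on the cylinder event $\{x\lra B(x;s)^c\}$, whose $\prob$-probability tends to zero as $s\to\infty$ by \eqref{KN}. We will pass to the limit $n\to\infty$ only in finite sums, so no uniformity in \eqref{eq:taun} is needed.

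Define
\[
\Q_n=\frac{\prob_n}{\prob_n(0\lra V_n)},\qquad
\mu_n=\prob_n(\,\cdot\mid0\lra V_n),\qquad
h_n(x)=\Q_n(x\lra V_n).
\]
Thus $\mu_n$ is the restriction of the finite measure $\Q_n$ to $\{0\lra V_n\}$. By FKG,
\begin{equation}\label{eq:fkg}
\prob_n(0\lra x)\le h_n(x)\le1/\prob_n(0\lra x).
\end{equation}

\begin{definition}
We call $(\mu,h)$ a \emph{limit pair}, and $\mu$ a \emph{limit measure}, if there is an admissible sequence for which $\mu_n\to\mu$ weakly and $h_n\to h$ pointwise.
\end{definition}

By \eqref{eq:taun}, \eqref{eq:fkg} and the compactness of $\Omega$, every admissible sequence has a subsequence that produces a limit pair. For a limit pair and $R\ge1$, set
\[
m(R)=\max_{x\in B(R)}h(x),\qquad A_R=B(5R)\setminus B(R).
\]
We have $h(0)=1$, and \eqref{eq:fkg} and \eqref{2pt} give
\begin{equation}\label{eq:growth}
h>0,\qquad1\le m(R)\le CR^{d-2}.
\end{equation}

\begin{lemma}\label{lem:mean}
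For every limit pair and every $R\ge\Lambda$,
\[
m(R)\le CR^{-d}\sum_{v\in A_R}h(v).
\]
\end{lemma}

\begin{proof}
Let $y\in B(R)$ and $3R\le s\le4R$. For large $n$, an open path from $y$ to $V_n$ must leave $B(y;s)$. Cut it at the vertex $v$ from which it first steps outside. Applying BK, dividing by $\prob_n(0\lra V_n)$ and letting $n\to\infty$, we get
\[
h(y)\le\sum_{v\in\partial B(y;s)}\prob\big(y\sa{B(y;s)}v\big)h(v)\le CR^{1-d}\sum_{v\in\partial B(y;s)}h(v),
\]
where the last step is \eqref{eq:half}. These shells lie in $A_R$, and each vertex belongs to at most $\Lambda$ of them. Average over the $R+1$ values of $s$.
\end{proof}

\section{Gluing and its consequences}\label{sec:glue}

In Section~\ref{sec:subglue} we prove the main estimate, in which a connection from $0$ is joined to a connection from $V_n$ across a gap of length $K$. In Section~\ref{sec:compare} we use it to compare limit measures.

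\subsection{The gluing inequality}\label{sec:subglue}

Let $e_1$ be the first coordinate vector. In the next lemma, it is important that the constants do not depend on $F$.

\begin{lemma}\label{lem:glue}
Let $M\ge24$ and $K\ge1$ be integers, and let $F$ be a cylinder event. For every limit pair $(\mu,h)$ and all sufficiently large $R$,
\begin{multline}\label{eq:glue}
\frac1{R^2}\sum_{v\in A_R}h(v)\,\prob\big(F,\ 0\sa{B(12R)}v+Ke_1\big)\\
\le C\left[\frac{m(5R)}{M^2}+\frac{m(MR)}{K^{d-6}}\right]+C_K\sqrt{m(12R)\,\mu(F)}.
\end{multline}
\end{lemma}

\begin{proof}
Fix an admissible sequence producing $(\mu,h)$. Write $S=B(12R)$ and $a=Ke_1$. Choose $r\ge1$ such that $F$ depends only on $\edges(B(r))$, and let $R\ge r+K$. For $v\in A_R$, define
\[
G_v=F\cap\{0\lra v+a\}\cap\{v\lra V_n\}\cap\{0\not\lra V_n\}.
\]
We use the following lower bound, whose proof is given directly after this one.

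\begin{proposition}\label{prop:first}
For all sufficiently large $R$,
\[
\sum_{v\in A_R}\Q_n(G_v)\ge\sum_{v\in A_R}h(v)\,\prob\big(F,\ 0\sa{S}v+a\big)
-CR^2\left[\frac{m(5R)}{M^2}+\frac{m(MR)}{K^{d-6}}\right]-o(1).
\]
\end{proposition}

It remains to bound the same sum from above. On $\{0\lra V_n\}$, let $\Gamma$ be the first open path from $0$ to $V_n$ in a fixed enumeration of all paths, and let $N$ be the number of its vertices in $S$. If $\Gamma$ visits $x$ no later than $y$, then $\{0\lra x\}\circ\{x\lra y\}\circ\{y\lra V_n\}$ occurs. By BK, \eqref{eq:taun} and \eqref{eq:sums},
\begin{equation}\label{eq:second}
\int N^2\,d\mu_n\le2\sum_{x,y\in S}\tau(x)\tau(y-x)h(y)+o(1)\le CR^4m(12R)+o(1).
\end{equation}

Let $\sigma_v$ be the straight path of $K$ nearest-neighbor edges from $v$ to $v+a$. It lies in $S\setminus B(r)$. Call $\sigma_v$ \emph{pivotal} if $0\lra V_n$ holds when all its edges are made open and fails when all are made closed. The event $F\cap\{\sigma_v\text{ is pivotal}\}$ contains $G_v$ and does not depend on the edges of $\sigma_v$. For large $n$, all edges in $\edges(S)$ have $p_n(e)\ge p_c/2$, so
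\[
\Q_n(F,\ \sigma_v\text{ is pivotal and open})\ge(p_c/2)^K\,\Q_n(G_v).
\]
If $\sigma_v$ is pivotal and open, then $0\lra V_n$ and $\Gamma$ meets $\sigma_v$. A vertex lies on at most $K+1$ of the segments, so at most $(K+1)N$ of them are pivotal and open. Summing over $v$, and then using Cauchy--Schwarz and \eqref{eq:second}, we obtain
\[
\sum_{v\in A_R}\Q_n(G_v)\le C_K\int_FN\,d\mu_n\le C_KR^2\sqrt{m(12R)\,\mu(F)}+o(1).
\]
Together with Proposition~\ref{prop:first}, this gives \eqref{eq:glue} as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
Set $g(z)=1/\tau(z)$ for $z\in B(r)$ and $g(z)=\tau(z)$ otherwise. Take $R$ so large that $\sum_{z\in B(r)}g(z)\le R^2$. Then \eqref{eq:sums} gives
\begin{equation}\label{eq:g}
\sum_{z\in S}g(z)\le CR^2,
\end{equation}
with $C$ independent of $r$.

Fix $v\in A_R$ and write $u=v+a$. For $W\subseteq S$, let
\[
q(W)=\one\{W\cap B(r)=\varnothing\}\ \prob\big(F,\ 0\sa{S\setminus W}u\big).
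\]
We claim that
\begin{equation}\label{eq:q}
q(W)\ge\prob\big(F,\ 0\sa{S}u\big)-\sum_{z\in W}g(z)\tau(u-z).
\end{equation}
If $W$ misses $B(r)$, this follows from BK, because an open path from $0$ to $u$ in $S$ either avoids $W$ or passes through some $z\in W$. If instead there is a $z\in W\cap B(r)$, then $g(z)\tau(u-z)\ge\tau(u)$ by FKG, and the right side of \eqref{eq:q} is at most zero.

Let $\cW=\{z:z\lra V_n\}$. Changing edges with no endpoint in $\cW$ leaves $\cW$ unchanged. Hence the event $\{\cW\cap S=W\}$ does not depend on $\edges(S\setminus W)$. Suppose that $W$ contains $v$ and misses $B(r)$. Then this event is independent of $F\cap\{0\sa{S\setminus W}u\}$, and together they imply $G_v$. Therefore
\begin{align}
\Q_n(G_v)&\ge\sum_{W\subseteq S:\ v\in W}\Q_n(\cW\cap S=W)\,q(W)-o(1)\nonumber\\
&\ge h(v)\,\prob\big(F,\ 0\sa{S}u\big)-\sum_{z\in S}g(z)\tau(u-z)\,\Q_n(v,z\in\cW)-o(1).\label{eq:Gv}
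\end{align}
In the first line we replaced $\prob_n$ by $\prob$ for finitely many cylinder events. This costs $o(1)$ because the weights sum to $h_n(v)$, which converges. The second line is \eqref{eq:q}.

We next bound $\Q_n(v,z\in\cW)$ for $z\in S$, taking $n$ so large that $V_n$ misses $B(MR)$. Suppose $v,z\in\cW$, and choose an open path $\gamma$ from $v$ to $V_n$. Follow an open path from $z$ to $V_n$ until its first vertex $w$ that lies on $\gamma$ or outside $B(MR)$. This piece shares no edge with $\gamma$. Thus either
\[
\{v\lra w\}\circ\{z\lra w\}\circ\{w\lra V_n\}
\]
occurs for some $w\in B(MR)$, or $\{z\lra B(MR)^c\}\circ\{v\lra V_n\}$ occurs. Since $M\ge24$, the distance from $z$ to $B(MR)^c$ is at least $MR/2$. By BK, \eqref{eq:taun} and \eqref{KN},
\begin{equation}\label{eq:pair}
\Q_n(v,z\in\cW)\le m(MR)\,(\tau*\tau)(z-v)+C(MR)^{-2}m(5R)+o(1).
\end{equation}

Finally, for each $z\in S$, the bounds \eqref{eq:sums} give
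\begin{gather*}
\sum_{v\in A_R}\tau(v+a-z)\,(\tau*\tau)(z-v)\le(\tau*\tau*\tau)(a)\le CK^{6-d},\\
\sum_{v\in A_R}\tau(v+a-z)\le\sum_{x\in B(18R)}\tau(x)\le CR^2.
\end{gather*}
Insert \eqref{eq:pair} in \eqref{eq:Gv}. Summing over $v$ with these two bounds, and then over $z$ with \eqref{eq:g}, proves the proposition.
\end{proof}

\subsection{Comparing the limits}\label{sec:compare}

The first use of Lemma~\ref{lem:glue} improves \eqref{eq:growth} to a Harnack inequality.

\begin{lemma}\label{lem:harnack}
There is a constant $C_0$, depending only on the lattice, such that every limit pair satisfies $1/C_0\le h\le C_0$.
\end{lemma}

\begin{proof}
We use the standard fact that polynomial growth provides doubling scales. By \eqref{eq:growth}, the positive sequence $m(R)/R^d$ tends to zero, so it attains a maximum on each set $\{R\ge R_1\}$. Hence there are arbitrarily large $R$ with
\[
m(tR)\le t^dm(R)\qquad\text{for all integers }t\ge1.
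\]
Apply Lemma~\ref{lem:glue} with $F=\Omega$ at such an $R$. For $R\ge K$ we have $A_R+Ke_1\subseteq B(6R)$. So, by \eqref{eq:box} and Lemma~\ref{lem:mean}, the left side of \eqref{eq:glue} is at least $c\,m(R)$. Dividing by $m(R)$ gives
\[
c\le C\left[\frac{5^d}{M^2}+\frac{M^d}{K^{d-6}}\right]+C_K\sqrt{\frac{12^d}{m(R)}}.
\]
Fix first $M$ and then $K$, depending only on the lattice, so that the first term on the right is at most $c/2$. It follows that $m(R)\le C_0$ for arbitrarily large $R$, and hence $h\le C_0$.

For the lower bound, translate the admissible sequence by $-x$. Since $h(x)>0$, the translated sequence is admissible after dropping finitely many terms. A subsequence of it produces a limit pair whose function is $h(x+\cdot)/h(x)$. The upper bound for this pair, at the point $-x$, reads $1/h(x)\le C_0$.
\end{proof}

The second use shows that limit measures overlap.

\begin{lemma}\label{lem:overlap}
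There is a $\delta\in(0,1)$ such that, for all limit measures $\mu,\mu'$ and all cylinder events $F$,
\[
\mu(F)-\mu'(F)\le1-\delta.
\]
\end{lemma}

\begin{proof}
Let $(\mu,h)$ and $(\mu',h')$ be limit pairs. Apply Lemma~\ref{lem:glue} to the first with the event $F^c$ and to the second with the event $F$, using the same $M$, $K$ and large $R$. By Lemma~\ref{lem:harnack} and \eqref{eq:box}, the two left sides add up to at least
\[
\frac1{C_0R^2}\sum_{v\in A_R}\prob\big(0\sa{B(12R)}v+Ke_1\big)\ge c.
\]
Using $h,h'\le C_0$ on the right sides, we get
\[
c\le C\big[M^{-2}+K^{6-d}\big]+C_K\Big(\sqrt{\mu(F^c)}+\sqrt{\mu'(F)}\Big).
\]
Fix $M$ and $K$, depending only on the lattice, so that the first term on the right is at most $c/2$. Then $\mu(F^c)+\mu'(F)\ge\delta$ for a constant $\delta\in(0,1)$, which is the claim.
\end{proof}

\section{Decomposition at a box}\label{sec:decomp}

Fix a cylinder event $E$. Let $\alpha_-$ and $\alpha_+$ be the infimum and supremum of $\mu(E)$ over all limit measures. We now condition on the edges outside a large box to express $\mu(E)$ as an average.

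\begin{lemma}\label{lem:markov}
Let $\epsilon>0$ and $I=[\alpha_--\epsilon,\alpha_++\epsilon]$. There is a function $f:\Omega\to I$, depending on finitely many edges, such that
\[
\Big|\mu(E)-\int f\,d\mu\Big|\le\epsilon\qquad\text{for every limit measure }\mu.
\]
\end{lemma}

\begin{proof}
Let $\prob^{k,\omega}$ be the product measure with parameter $p_c$ on $\edges(B(k))$ and parameter $\omega_e\in\{0,1\}$ on every other edge $e$. For $s>k$, put $J_s=\{0\lra B(s)^c\}$ and
\[
f(\omega)=\prob^{k,\omega}(E\mid J_s),
\]
with $f(\omega)=\alpha_-$ if $\prob^{k,\omega}(J_s)=0$. This function depends on finitely many edges, none of them in $\edges(B(k))$.

{\bf Choice of $k$.} For $k$ large, $f(\omega)\in I$ for all $s>k$ and all $\omega$. Otherwise, for infinitely many $k$ there would be $s_k>k$ and $\omega^k$ such that $\prob^{k,\omega^k}(E\mid J_{s_k})$ is defined and lies outside $I$. The pairs $(\prob^{k,\omega^k},B(s_k)^c)$ form an admissible sequence. A subsequence would then produce a limit measure with $\mu(E)\notin[\alpha_-,\alpha_+]$, which is impossible. Fix such a large $k$.

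{\bf Choice of $s$.} Let $(\prob_n,V_n)$ produce the limit pair $(\mu,h)$, and take $n$ so large that $V_n$ misses $B(s)$. Let $\omega^\circ$ be the configuration $\omega$ with all edges of $\edges(B(k))$ closed. Define
\[
U_n=\{\text{in $\omega^\circ$, every vertex of $B(k)$ connected to $B(s)^c$ is connected to $V_n$}\}.
\]
An open path from $0$ to $B(s)^c$ is open in $\omega^\circ$ from its last vertex in $B(k)$ onward. Consequently,
\begin{equation}\label{eq:same}
U_n\cap J_s=U_n\cap\{0\lra V_n\}.
\end{equation}
For the same reason, if $0\lra V_n$, then some $x\in B(k)$ is connected to $V_n$ in $\omega^\circ$. If in addition $U_n$ fails, then some $y\in B(k)$ in a different cluster of $\omega^\circ$ is connected to $B(s)^c$ in $\omega^\circ$. These two connections are disjoint. By BK, Lemma~\ref{lem:harnack} and \eqref{KN},
\begin{equation}\label{eq:Un}
\limsup_{n\to\infty}\mu_n(U_n^c)\le\sum_{x,y\in B(k)}h(x)\,\prob\big(y\lra B(s)^c\big)\le\frac{C|B(k)|^2}{(s-k)^2}.
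\end{equation}
Fix $s$ so that the right side is at most $\epsilon$. Neither $k$ nor $s$ depends on $\mu$.

{\bf Conditioning.} Define $f_n$ like $f$, but with the parameters $p_n(e)$ in place of $p_c$ on $\edges(B(k))$. These finitely many parameters eventually lie in $(0,1)$, and from then on the conditioning event is null for the same $\omega$ as in the definition of $f$. Thus $f_n\to f$ pointwise. The convergence is uniform, since all these functions depend on one finite set of edges.

Neither $U_n$ nor $f_n$ depends on $\edges(B(k))$. Conditioning on all other edges therefore gives
\[
\int_{U_n\cap J_s}(\one_E-f_n)\,d\prob_n=0.
\]
By \eqref{eq:same}, this says that $\int_{U_n}(\one_E-f_n)\,d\mu_n=0$. Since $|\one_E-f_n|\le1$, it follows that
\[
\Big|\mu_n(E)-\int f_n\,d\mu_n\Big|\le\mu_n(U_n^c).
\]
Let $n\to\infty$ and use \eqref{eq:Un}.
\end{proof}

\section{Doeblin's contraction argument}\label{sec:doeblin}

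We combine Lemmas~\ref{lem:overlap} and~\ref{lem:markov} to prove the general theorem, and then deduce the two special cases.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix a cylinder event $E$ and $\epsilon>0$, and take $I$ and $f$ from Lemma~\ref{lem:markov}. Each set $\{f>t\}$ is a cylinder event. For any limit measures $\mu,\mu'$, Lemma~\ref{lem:overlap} therefore gives
\[
\mu(E)-\mu'(E)\le2\epsilon+\int_I\big[\mu(f>t)-\mu'(f>t)\big]\,dt\le2\epsilon+(1-\delta)(\alpha_+-\alpha_-+2\epsilon).
\]
Taking the supremum over $\mu$ and $\mu'$ yields $\delta(\alpha_+-\alpha_-)\le4\epsilon$. Since $\epsilon$ is arbitrary, $\alpha_+=\alpha_-$.

All limit measures thus agree on cylinder events, so there is exactly one, which we call $\nu$. For any admissible sequence, every subsequence of $(\mu_n)$ has a further subsequence converging to $\nu$. Hence $\mu_n\to\nu$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:main2}]
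For Theorem~\ref{thm:main}, let $p_n(e)=0$ if $e$ has an endpoint in $D_n$, and $p_n(e)=p_c$ otherwise. Then $(\prob_n,V_n)$ is admissible. For a cylinder event $E$ and all large $n$,
\[
\prob\big(E\mid0\sa{\Z^d\setminus D_n}V_n\big)=\prob_n(E\mid0\lra V_n),
\]
and the right side tends to $\nu(E)$ by Theorem~\ref{thm:general}.

For Theorem~\ref{thm:main2}, take any sequence $p_n>p_c$ with $p_n\to p_c$. Since $\prob_{p_n}(0\lra\infty)>0$, we can choose $s_n\ge n$ with
\[
\prob_{p_n}\big(0\lra\infty\mid0\lra B(s_n)^c\big)\ge1-1/n.
\]
The measures $\prob_{p_n}(\,\cdot\mid0\lra\infty)$ and $\prob_{p_n}(\,\cdot\mid0\lra B(s_n)^c)$ then differ by at most $1/n$ on every event. The latter converge to $\nu$, because $(\prob_{p_n},B(s_n)^c)$ is admissible, and so the former do too.
\end{proof}

\end{document}
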